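# Symmetry breaking in waveguides with nonlinear defects beyond the coupled mode theory: stability and all-optical switching by a winding number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider light transmission in a mirror-symmetric two-dimensional waveguide with Kerr defects of arbitrary shape and an odd bound state in continuum (BSC). We use the Maxwell equations for TM waves, with absorption and with no truncation to cavity modes. For weak fields near the BSC frequency we prove that there are exactly one, three or five stationary solutions, and we determine their linear stability. The pair that breaks the symmetry through the intensity is always unstable. The pair that breaks it through the phase is stable once the absorption exceeds a value of second order in the intensity. Below that value we obtain the growth rate of its slow oscillations explicitly. As an application we show that a closed loop of symmetric inputs exchanges the two stable states exactly when a winding number is odd. Such loops always exist with two open symmetric channels. They exist neither with one channel nor in the two-mode theory.

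## I. Introduction

A nonlinear optical system with a mirror symmetry can respond asymmetrically to symmetric illumination, and the two mirror states can then store a bit [1]. Bulgakov, Sadreev and Pichugin [2] studied a photonic crystal waveguide with two Kerr defects whose anti-bonding mode is a BSC. They found two ways of breaking the symmetry. In one the defects have different intensities. In the other they have different phases, and power circulates between them. Following Maes *et al.* [1], they also switched between mirror states by input pulses. Their analysis rests on a two-mode coupled mode theory (CMT), supported by computations of stationary fields. Stability and switching were studied numerically within the CMT.

Later work extended this picture. Yuan and Lu [3] found four asymmetric solutions near a nonlinear BSC of a periodic array, by a perturbation expansion and numerically. Krasikov *et al.* [4] and Chukhrov *et al.* [5] included losses in two-mode models. Ref. [5] gives the threshold of parametric excitation of the BSC and a numerical stability diagram, including regimes with no stable state. On the rigorous side, Ammari and Gao [6] constructed undriven nonlinear BSCs, and Ammari, Gorea and Li [7] justified a modal reduction for scattering by high-index Kerr resonators. To our knowledge, the stability of the driven asymmetric states has not been established for the field equations.

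In Section II we formulate the problem for a general symmetric structure. In Section III we find all small stationary solutions. The leading-order equation is that of the classical parametric oscillator [8], and it makes the count of Ref. [3] and the threshold of Ref. [5] rigorous at low power. We then prove stability against perturbations of all frequencies and compute the radiative correction that decides it at vanishing absorption. In Section IV we construct a switch whose outcome does not depend on the shape of the control signal. In Section V we verify all assumptions for an explicit waveguide.

## II. Basic equations

Let the structure occupy a connected plane domain of infinite area, symmetric under $y\to-y$. The walls, if any, are perfectly conducting. The dielectric constant $\epsilon\ge1$ is real, bounded and even in $y$. The defects fill a bounded symmetric open set $D$. The Kerr coefficient $\chi$ is bounded, even, positive on $D$ and zero outside. The defects have a constant conductivity $\sigma\ge0$.

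As in Ref. [2], we set the velocity of light to one and neglect the third harmonic. The complex TM field then obeys

$$\partial_t^2\big[(\epsilon+\chi|\mathcal E|^2)\mathcal E\big]+\sigma 1_D\,\partial_t\mathcal E=\nabla^2\mathcal E. \tag{1}$$

We write $(f_1,f_2)=\int_D\bar f_1f_2$, with norm $\|\cdot\|$. For $\operatorname{Im}\omega>0$, let $G(\omega)$ be the Green operator $(-\nabla^2-\omega^2\epsilon)^{-1}$ restricted to $D$. Its kernel is symmetric, and $G(-\bar\omega)=\overline{G(\omega)}$. We make three assumptions, all about the linear lossless structure.

**(A)** There is a simple BSC $\phi$ at a frequency $\omega_0>0$. It is real, odd and normalized by $\int\epsilon\phi^2=1$. Near $\omega_0$,

$$G(\omega)=\frac{\phi\,(\phi,\cdot)}{\omega_0^2-\omega^2}+R(\omega), \tag{2}$$

where $R$ continues analytically to a complex neighborhood of $\omega_0$ as an operator from $L^2(D)$ to $L^\infty(D)$.

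**(B)** There are $m\ge1$ open even channels. They are described by independent real even standing waves $\psi_j(\omega)$, Lipschitz in $\omega$ with values in $L^\infty(D)$. Put $\psi_j=\psi_j(\omega_0)$. The normalization is such that, on even functions,

$$\operatorname{Im}R(\omega_0)=\sum_{j=1}^m\psi_j(\psi_j,\cdot). \tag{3}$$

Odd channels may also be open, as in a T-shaped waveguide.

**(C)** Call a real frequency *regular* if $\|\omega G(\omega)\|$ is bounded near it in the upper half-plane, and *singular* otherwise. No two singular frequencies in $[0,2\omega_0]$ add up to $2\omega_0$, except $\omega_0+\omega_0$.

Assumption (C) excludes resonant decay of two pump photons into other trapped modes. It is used only to prove stability.

Symmetric incident light with channel amplitudes $S=(S_1,\dots,S_m)$ would produce the field $w_\omega=\sum_jS_j\psi_j(\omega)$ in the linear lossless structure. The incident power is proportional to $|S|^2$. A stationary solution $\mathcal E=Ee^{-i\omega t}$ satisfies $E=w_\omega+\omega^2G(\omega)N(E)$ on $D$, where $N(E)=(\chi|E|^2+i\sigma/\omega)E$. By Eq. (2) this is equivalent to

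$$E=w_\omega+A\phi+\omega^2R(\omega)N(E), \tag{4}$$

$$\mathcal F\equiv\frac{\omega_0}{2}\Big[\Big(1-\frac{\omega_0^2}{\omega^2}\Big)A+(\phi,N(E))\Big]=0. \tag{5}$$

At $\omega=\omega_0$ this pair is the Fredholm alternative and defines the problem.

The real symmetric matrix $\frac{\omega_0}{2}\int\chi\phi^2\psi_j\psi_l$ is positive definite. Indeed, by unique continuation neither $\phi$ nor a nontrivial combination of the $\psi_j$ vanishes on an open set. We diagonalize it by a rotation of the $\psi_j$, which preserves Eq. (3), and denote its eigenvalues by $q_1\ge\dots\ge q_m>0$. With $w=\sum_jS_j\psi_j$ we define

$$\delta=\omega-\omega_0,\qquad\gamma=\frac\sigma2(\phi,\phi),\qquad g=\frac{\omega_0}{2}\int\chi\phi^4,$$

$$h=\frac{\omega_0}{2}\int\chi\phi^2|w|^2=\sum_jq_j|S_j|^2,\qquad q=\frac{\omega_0}{2}\int\chi\phi^2w^2=\sum_jq_jS_j^2. \tag{6}$$

Here $\gamma$ is the absorption rate of the BSC, $h$ describes cross-phase modulation, and $q$ is the four-wave-mixing overlap. We also put

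$$\Delta=-\delta-2h,\qquad s=\sqrt{|q|^2-\gamma^2}\quad(\text{for }|q|>\gamma).$$

The small parameter is $\eta=|\delta|+\gamma+|S|^2$. To stay off the bifurcation lines we fix an arbitrary $\kappa>0$. We call the parameters *admissible* if

$$\big||q|-\gamma\big|\ge\kappa\eta,\qquad\text{and, when }|q|>\gamma,\qquad\big||\Delta|-s\big|\ge\kappa\eta. \tag{7}$$

From now on the parameters are admissible and $0<\eta<\eta_0$. The bound $\eta_0$, the constants $C$ and the $O$-terms depend only on the structure and on $\kappa$.

## III. Waveguide with nonlinear defects near the frequency of the BSC

We look for all solutions with $\sup_D|E|<\rho$, where $\rho$ is small but independent of $\eta$. We call them *small*. The odd part of Eq. (4) shows that they have $|A|\le C\rho$.

For such $A$, Eq. (4) is a contraction on a small ball of $L^\infty(D)$. Its unique solution $E(A)$ is smooth in $\operatorname{Re}A$ and $\operatorname{Im}A$. With $\xi=\eta+|A|^2$, Eq. (4) and its derivative give

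$$E(A)=w+A\phi+O(\xi^{3/2}),\qquad\nabla_A\big[E(A)-A\phi\big]=O(\xi). \tag{8}$$

By uniqueness $E(-A)$ is the mirror image of $E(A)$, so $\mathcal F$ is an odd function of $A$.

We substitute Eq. (8) into Eq. (5). Integrals containing an odd power of $\phi$ vanish, and we obtain $\mathcal F=\mathcal F_0+r$ with

$$\mathcal F_0=(g|A|^2-\Delta+i\gamma)A+q\bar A,\qquad|\nabla_Ar|\le C\xi^2. \tag{9}$$

Since $r(0)=0$, also $|r|\le C\xi^2|A|$. A nonzero root therefore obeys $g|A|^2\le C\eta+C\xi^2$. For small $\rho$ this implies $|A|^2\le C\eta$.

The Jacobian of $\mathcal F_0$, viewed as a map of the real plane, is

$$J=d^2+\gamma^2-|\tilde q|^2,\qquad d=2g|A|^2-\Delta,\qquad\tilde q=q+gA^2. \tag{10}$$

### A. Symmetry preserving solution

The root $A=0$ is exact and gives an even field $E=w+O(\eta^{3/2})$. Its Jacobian is

$$J_0=\Delta^2+\gamma^2-|q|^2. \tag{11}$$

This is negative exactly when $|q|>\gamma$ and $|\Delta|<s$.

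### B. Symmetry breaking and phase parity breaking solutions

For $A=\sqrt I\,e^{i\theta}\ne0$, the equation $\mathcal F_0=0$ reads $qe^{-2i\theta}=\Delta-gI-i\gamma$. Taking the modulus shows that $|q|>\gamma$ is necessary, and gives

$$I_\pm=\frac{\Delta\pm s}{g},\qquad qe^{-2i\theta_\pm}=\mp s-i\gamma. \tag{12}$$

With $\zeta=\arcsin(\gamma/|q|)$ the phases are, modulo $\pi$,

$$\theta_-=\tfrac12(\arg q+\zeta),\qquad\theta_+=\tfrac12(\arg q+\pi-\zeta). \tag{13}$$

Each positive $I_\pm$ gives a pair of roots $A$ and $-A$. We call these the *upper* and *lower* pairs. At the roots, $d=gI_\pm\pm s$ and $\tilde qe^{-2i\theta_\pm}=gI_\pm\mp s-i\gamma$, so

$$J_\pm=\pm4gsI_\pm. \tag{14}$$

By Eq. (7), $|J|\ge\eta^2/C$ at every root of $\mathcal F_0$.

Now put $A=\eta^{1/2}\hat A$. All roots lie in a fixed disc of the $\hat A$ plane, on which $\eta^{-3/2}r=O(\eta)$ in the $C^1$ norm. The coefficients of $\eta^{-3/2}\mathcal F_0$ range over a compact set on which all roots are nondegenerate. The implicit function theorem therefore matches the roots of $\mathcal F$ one to one with those of $\mathcal F_0$, with an error $O(\eta)$ in $\hat A$. The exact roots depend continuously on the parameters. We have proved the following.

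**Result 1.** *Under (A) and (B), the small stationary solutions of Eq. (1) are exactly these:*

- *the symmetric solution alone, if $|q|<\gamma$, or if $|q|>\gamma$ and $\Delta<-s$;*
- *the symmetric solution and the upper pair, if $|q|>\gamma$ and $|\Delta|<s$;*
- *the symmetric solution and both pairs, if $|q|>\gamma$ and $\Delta>s$.*

*Each pair consists of two mirror images, $E=w+\sqrt{I_\pm}\,e^{i\theta_\pm}\phi+O(\eta^{3/2})$ and its reflection.*

Since $|q|\le q_1|S|^2$, the lowest threshold is $|S|^2=\gamma/q_1$ to leading order. It is reached by feeding the first channel only.

The two pairs are the two ways of Ref. [2]. To see this, take $\gamma=0$ and feed one channel, so that $\frac12\arg q=\arg S_1$.

- For the lower pair, $A$ is in phase or in antiphase with $S_1$. The intensities at mirror points differ.
- For the upper pair, $A$ is in quadrature with $S_1$. To leading order the intensity is even, and there is a current $\operatorname{Im}(\bar E\nabla E)=\pm|S_1A|(\psi_1\nabla\phi-\phi\nabla\psi_1)$.

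Absorption turns the two phases toward each other, and they meet at the threshold $\zeta=\pi/2$.

### C. Stability of solutions

We substitute $\mathcal E=(E+v_+e^{-i\Omega t}+\bar v_-e^{i\bar\Omega t})e^{-i\omega t}$ into Eq. (1) and linearize. With $\omega_\pm=\Omega\pm\omega$,

$$\nabla^2v_\pm+\omega_\pm^2\big[\epsilon v_\pm+(Vv)_\pm\big]+i\sigma1_D\,\omega_\pm v_\pm=0,\qquad
V=\chi\begin{pmatrix}2|E|^2&E^2\\ \bar E^2&2|E|^2\end{pmatrix}. \tag{15}$$

The matrix $V$ is Hermitian and of order $\eta$. A *growing mode* is a nonzero solution with $\operatorname{Im}\Omega>0$ that is square integrable together with its gradient. We call a state *stable* if it has no growing mode.

On $D$, a growing mode satisfies the equivalent equation

$$v_\pm=\omega_\pm^2G(\omega_\pm)(Wv)_\pm,\qquad W=V+i\sigma\operatorname{diag}(1/\omega_+,1/\omega_-). \tag{16}$$

Fix $\rho_0<\omega_0/4$ such that $R$ is analytic for $|\omega-\omega_0|\le2\rho_0$. We treat fast modes, $|\Omega|\ge\rho_0$, and slow modes, $|\Omega|<\rho_0$, separately.

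**(i) Fast modes.** We need three estimates for a growing mode.

First, multiply Eq. (15) by $\bar v_\pm/\omega_\pm^2$, integrate, add the two equations and take the imaginary part. The Hermitian matrix $V$ drops out, and we obtain a relation of Manley–Rowe type [9]:

$$\sum_\pm\operatorname{Re}\omega_\pm\left[\frac{2\operatorname{Im}\Omega}{|\omega_\pm|^4}\int|\nabla v_\pm|^2+\frac{\sigma\|v_\pm\|^2}{|\omega_\pm|^2}\right]=0. \tag{17}$$

If $|\operatorname{Re}\Omega|>\omega$, both $\operatorname{Re}\omega_\pm$ have the same sign, which forces $v=0$. Hence $|\operatorname{Re}\Omega|\le\omega$.

Second, multiply one of Eqs. (15) by $\bar v_\pm/\omega_\pm$, integrate and take the imaginary part. The terms with $|\nabla v_\pm|^2$ and $(\epsilon+2\chi|E|^2)|v_\pm|^2$ are nonnegative. Therefore

$$\sigma\|v_\pm\|\le C\eta\,|\omega_\pm|\,\|v_\mp\|. \tag{18}$$

Third, suppose that $\omega_\pm G(\omega_\pm)$ and $\omega_\pm^2G(\omega_\pm)$ are bounded for one choice of sign. Since $\sigma=O(\eta)$, Eq. (16) gives, for that sign,

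$$\|v_\pm\|\le C\eta\|v_\mp\|. \tag{19}$$

Now suppose that there is a sequence of states with $\eta\to0$ and $\gamma/\eta^2\to\infty$, each having a fast growing mode. Along a subsequence, one of three cases occurs.

1. $\operatorname{Im}\Omega\to\infty$. Then $\operatorname{Re}\omega_\pm^2<0$, and the spectral theorem gives $\|G(\omega_\pm)\|\le|\omega_\pm|^{-2}$. So Eq. (19) holds for both signs, and $v=0$.
2. $\Omega$ tends to a point of the open upper half-plane. Again Eq. (19) holds for both signs, and $v=0$.
3. $\Omega$ tends to a real $\Omega_*$ with $0<|\Omega_*|\le\omega_0$. By (C), one of the frequencies $\omega_0\pm\Omega_*$ is regular, so Eq. (19) holds for one sign. Combining it with Eq. (18) for the other sign gives $\sigma\le C\eta^2$.

Each case is a contradiction. Hence there are no fast growing modes when $\eta$ is small and $\gamma\ge C\eta^2$. If $\omega_0$ is the only singular frequency in $[0,2\omega_0]$, then Eq. (19) holds for both signs in the third case too, and no absorption is needed.

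**(ii) Slow modes.** Put

$$\mathcal R=\operatorname{diag}\Big(\omega_+^2R(\omega+\Omega),\ \omega_-^2\,\overline{R(\omega-\bar\Omega)}\Big),$$

which is analytic in $\Omega$. By Eq. (2), Eq. (16) becomes $v=\phi b+\mathcal RWv$ with $b=(b_+,b_-)\in\mathbb C^2$, together with $M(\Omega)b=0$, where

$$M(\Omega)=\operatorname{diag}\Big(1-\frac{\omega_0^2}{\omega_\pm^2}\Big)+\big(\phi,\,W(1-\mathcal RW)^{-1}\phi\big). \tag{20}$$

Slow growing modes therefore correspond exactly to zeros of $\det M$ in the upper half-plane.

The second term of Eq. (20) is $O(\eta)$ throughout the disc. By Rouché's theorem $\det M$ has exactly two zeros there, and both are $O(\eta)$. For $\Omega=O(\eta)$, Eq. (8) gives

$$\frac{\omega_0}{2}M=\begin{pmatrix}d+\Omega+i\gamma&\tilde q\\ \bar{\tilde q}&d-\Omega-i\gamma\end{pmatrix}+O(\eta^2). \tag{21}$$

Thus

$$-\frac{\omega_0^2}{4}\det M=\Omega^2+2i\gamma\Omega-J+O(\eta^3), \tag{22}$$

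with $J$ given by Eq. (11) or Eq. (14).

If $J<0$, the two roots of the quadratic are at least $\eta/C$ apart. Rouché's theorem then gives a zero

$$\Omega=i\big(\sqrt{\gamma^2+|J|}-\gamma\big)+O(\eta^2),$$

whose imaginary part is at least $\eta/C$.

If $J>0$, suppose that $\Omega=\Omega'+i\Omega''$ is a zero with $\Omega''\ge0$. The real and imaginary parts of Eq. (22) give

$$\Omega'^2=J+\Omega''(\Omega''+2\gamma)+O(\eta^3)\ge\eta^2/C,\qquad\Omega'(\Omega''+\gamma)=O(\eta^3).$$

Hence $\gamma\le C\eta^2$. Together with part (i), this proves the following.

**Result 2.** *Under (A) and (B), the lower pair is unstable wherever it exists. So is the symmetric solution when $|q|>\gamma$ and $|\Delta|<s$. If (C) also holds, there is a constant $C_*$ such that for $\gamma\ge C_*\eta^2$ all the other small solutions are stable. In particular, the upper pair is then stable wherever it exists.*

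### D. Stability at vanishing absorption

Now let $\gamma=O(\eta^2)$, which includes the lossless case, and consider the upper pair. By Eq. (22), the two slow zeros are

$$\Omega=\pm2\sqrt{gsI_+}+O(\eta^2).$$

Their imaginary part $\Omega''$ is of second order, so it lies beyond the parametric oscillator approximation. We find it by a golden-rule argument of the kind used for radiation damping [10].

Let $P(f_1,f_2)=(f_1,\operatorname{Im}R(\omega_0)f_2)$. Take a unit null vector $b$ of $M(\Omega)$ and consider the imaginary part of $b^\dagger M(\Omega)b=0$.

Cauchy's estimate gives $\partial_\Omega M=\frac2{\omega_0}\operatorname{diag}(1,-1)+O(\eta)$. At the real point $\Omega'$, the first term of Eq. (20) and the term $(\phi,V\phi)$ are Hermitian. Up to $O(\eta^3)$, the remaining terms are the absorption and $(\phi,V\mathcal RV\phi)$. With $f=V\phi b$ we obtain

$$\frac{2}{\omega_0}(\Omega''+\gamma)\big(|b_+|^2-|b_-|^2\big)+\omega_0^2\big[P(f_+,f_+)-P(f_-,f_-)\big]=O(\eta^3). \tag{23}$$

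Multiply $E$ and $S$ by $e^{-i\theta_+}$, and write

$$S_je^{-i\theta_+}=x_j+iy_j,\qquad X=\sum_jx_j\psi_j+\sqrt{I_+}\,\phi,\qquad Y=\sum_jy_j\psi_j.$$

Then $E=X+iY+O(\eta^{3/2})$. In Eq. (21) we have $d=gI_++s$ and $\tilde q=gI_+-s+O(\eta^2)$. The leading matrix is real, has rank one and has trace at least $\eta/C$. So we may take $b$ real, with an error $O(\eta)$.

Put $b_s=b_++b_-$ and $b_d=b_+-b_-$. Subtracting the rows of Eq. (21) gives $\Omega b_s=-2sb_d$ to leading order. Hence $|b_+|^2-|b_-|^2=b_sb_d$ is bounded away from zero. From the form of $V$, up to $O(\eta^2)$,

$$f_++f_-=\chi\phi\big[(3X^2+Y^2)b_s-2iXYb_d\big],\qquad f_+-f_-=\chi\phi\big[(X^2+3Y^2)b_d+2iXYb_s\big].$$

The square bracket in Eq. (23) equals $\operatorname{Re}P(f_++f_-,f_+-f_-)$. The form $P$ is real and symmetric, so the factor $b_sb_d$ cancels from Eq. (23). This leaves $\Omega''=-\gamma+K+O(\eta^3)$, with

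$$K=\frac{\omega_0^3}{2}\Big[4P(\chi\phi XY,\chi\phi XY)-P\big(\chi\phi(3X^2+Y^2),\chi\phi(X^2+3Y^2)\big)\Big]. \tag{24}$$

If no odd channel is open, only the even parts of the arguments of $P$ contribute. For $\chi\phi XY$, $\chi\phi(3X^2+Y^2)$ and $\chi\phi(X^2+3Y^2)$, these are $\sqrt{I_+}\,\chi\phi^2$ times $\sum_jy_j\psi_j$, $6\sum_jx_j\psi_j$ and $2\sum_jx_j\psi_j$, respectively. We use Eq. (3) and $(\psi_j,\chi\phi^2\psi_l)=2q_j\delta_{jl}/\omega_0$, and arrive at the following.

**Result 3.** *Under (A) and (B), for $\gamma=O(\eta^2)$, both slow modes of the upper pair have $\operatorname{Im}\Omega=K-\gamma+O(\eta^3)$, with $K$ given by Eq. (24). If no odd channel is open, then*

$$K=8\omega_0I_+\sum_{j=1}^mq_j^2\,(y_j^2-3x_j^2). \tag{25}$$

When Eq. (25) applies, the number of channels makes a qualitative difference.

For $m=1$, Eq. (12) gives $x_1^2=O(\eta^3)$. Therefore $K=8\omega_0I_+q_1^2|S_1|^2+O(\eta^3)$, which is at least $\eta^2/C$. *Without absorption, every small asymmetric state of a one-channel structure is unstable.* This also shows that the order $\eta^2$ in Result 2 cannot be improved in general.

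For $m\ge2$, take $\gamma=0$, with $S_1$ real, $S_2$ imaginary, $q_2|S_2|^2=2q_1S_1^2$ and the other channels empty. Then $q<0$ and $\theta_+=0$, so

$$K=8\omega_0I_+q_1S_1^2\,(2q_2-3q_1)<0.$$

Thus a second channel always allows radiation to damp the slow modes. If $\omega_0$ is the only singular frequency in $[0,2\omega_0]$, this lossless state is stable.

## IV. All-optical switching by a closed loop of symmetric inputs

We ask whether a symmetric input can carry a stable state continuously into its mirror image.

In the two-mode CMT of Ref. [2] with absorption, this is impossible at any power. Let $A_s$ and $A_a$ be the bonding and anti-bonding amplitudes, and $I_1$, $I_2$ the intensities at the defects. The stationary equation for $A_a$ has the form

$$(\Delta_a+i\gamma)A_a=\Lambda\,(I_1-I_2)A_s,$$

with real $\Delta_a$ and $\Lambda$. For $\gamma>0$, the equality $I_1=I_2$ forces $A_a=0$. So $I_1-I_2$ keeps its sign along every continuous path of asymmetric states. A switch in that model must leave the asymmetric stationary states, as the pulses of Ref. [2] do.

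Equation (1) has no such obstruction. Consider a closed continuous path $(\omega(\tau),S(\tau))$, $0\le\tau\le2\pi$, of admissible parameters with

$$\eta<\eta_0,\qquad|q|>\gamma\ge C_*\eta^2,\qquad\Delta>-s. \tag{26}$$

By Results 1 and 2, the upper pair exists and is stable along the whole path. Its two members are nondegenerate roots of $\mathcal F$, so each continues uniquely.

The phase of the exact root stays within $O(\eta)$ of $\theta_+$. After one turn, $\zeta$ returns to its initial value and $\arg q$ changes by $2\pi n$, where

$$n=\frac1{2\pi}\oint d\arg\sum_jq_jS_j^2. \tag{27}$$

By Eq. (13), $\theta_+$ changes by $\pi n$. The final state is therefore the member of the pair with amplitude $(-1)^nA$. That the state of a parametric oscillator follows half the phase of its pump is well known; see Ref. [11] for flips of such states. Here the pump $q$ is quadratic in the incident light, so it remains to decide whether $n$ can be odd.

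For $m=1$ we have $q=q_1S_1^2$, and $n$ is twice the winding number of $S_1$.

For $m\ge2$, take a constant $\beta>0$, leave the other channels empty, and put

$$S_1=\frac{\beta}{\sqrt{q_1}}\,\frac{1+e^{i\tau}}{2},\qquad S_2=\frac{i\beta}{\sqrt{q_2}}\,\frac{1-e^{i\tau}}{2}. \tag{28}$$

Then $q=\beta^2e^{i\tau}$ and $h=\beta^2$, so $n=1$. Choose $\beta^2=2\gamma$ and $\delta=-2\beta^2$. Along the whole loop, $\Delta=0$, $s=\sqrt3\,\gamma$ and $\gamma\le\eta\le C\gamma$. Hence conditions (7) and (26) hold for all sufficiently small $\gamma>0$, with $\kappa$ depending only on the structure.

**Result 4.** *Under (A)–(C), continuation along a closed path satisfying Eq. (26) passes through stable states only. It exchanges the two mirror states if and only if $n$ is odd. For $m=1$, $n$ is always even. For every structure with $m\ge2$ and sufficiently weak nonzero absorption, the loop (28) performs the exchange, with an input power of the order of the threshold.*

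The field of the loop (28) is

$$w=\frac\beta2\left[\Big(\frac{\psi_1}{\sqrt{q_1}}+\frac{i\psi_2}{\sqrt{q_2}}\Big)+e^{i\tau}\Big(\frac{\psi_1}{\sqrt{q_1}}-\frac{i\psi_2}{\sqrt{q_2}}\Big)\right].$$

One symmetric beam is held fixed while the phase of a second one advances by $2\pi$. In a straight waveguide with weak backscattering and $q_1\approx q_2$, these are approximately the beams entering from the two ends. Because $n$ is an integer, the outcome survives any deformation of the loop that preserves Eqs. (7) and (26).

## V. Straight waveguide with a dielectric layer

Take the strip $|y|<\pi/2$ with conducting walls. Let $\epsilon=1+\mu/2$ for $|x|<1$ and $\epsilon=1$ elsewhere, with a small fixed $\mu>0$. The set $D$ is arbitrary, for example two rods at mirror positions.

The linear problem separates in the transverse modes $\sin\ell(y+\pi/2)$, $\ell=1,2,\dots$. Mode $\ell$ is even in $y$ when $\ell$ is odd. The corresponding Green operator is $(-\partial_x^2+\ell^2-\omega^2\epsilon(x))^{-1}$, that of a square well.

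For $\ell\le4$ we have $0<\ell\sqrt{\mu/2}<\pi/2$. Each of these wells then has exactly one trapped mode, no resonance at its cutoff $\omega=\ell$, and no real pole above the cutoff. The modes with $\ell\ge5$ have no spectrum at $\omega\le4$.

The trapped mode satisfies $k\tan k=\alpha$, where $\alpha^2=\ell^2-\omega^2$ and $k^2=\omega^2\mu/2-\alpha^2$. Hence $\alpha=\ell^2\mu/2+O(\mu^2)$, and its frequency is

$$\nu_\ell=\ell-\frac{\ell^3\mu^2}{8}+O(\mu^3). \tag{29}$$

The mode $\ell=2$ is odd in $y$, and $\omega_0=\nu_2\in(1,2)$ lies in the continuum of $\ell=1$. Near $\omega_0$:

- the term $\ell=1$ continues analytically through its Jost solutions;
- the term $\ell=2$ has a simple pole;
- the terms $\ell\ge3$ are below their spectrum.

Local $H^2$ regularity gives the required $L^\infty$ bound, so (A) holds. Only $\ell=1$ contributes to $\operatorname{Im}R(\omega_0)$. It has two real standing waves, so (B) holds with $m=2$ and no open odd channel.

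The singular frequencies in $[0,2\omega_0]$ are among $\nu_1,\dots,\nu_4$. Apart from $2\nu_2$, the only sum of two of them close to $2\omega_0$ is $\nu_1+\nu_3$, and

$$\nu_1+\nu_3-2\nu_2=-\tfrac32\mu^2+O(\mu^3)\ne0.$$

Thus (C) holds, and Results 1–4 apply to this waveguide with no further hypotheses.

## VI. Summary and conclusions

The two ways of symmetry breaking found in Ref. [2] are properties of the Maxwell equations near any simple odd BSC, and at low power there are no others. In this regime the intensity-breaking pair is always unstable, while absorption of second order is enough to stabilize the phase-breaking pair. A second open symmetric channel brings two new effects. Radiation can damp the slow oscillations of the asymmetric state, and the stored bit can be reversed along a path of stable states, with an outcome fixed by a winding number.

The results concern small fields away from the bifurcation lines. In particular, the Kerr shift must be small compared with the widths of the bright resonances, so there is no conflict with the stable domains found in Ref. [2] at higher power. Stability here means the absence of growing modes. Result 4 describes quasi-static continuation, and we have not proved a bound on the switching speed for the time-dependent Eq. (1). For a particular photonic crystal, (A)–(C) remain conditions to be checked on the linear structure.
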